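\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\numberwithin{equation}{section}
\newcommand{\Com}{\operatorname{Com}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Exponential equations: an elementary proof]{An elementary proof of the linear bound for exponential equations in acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bier and Bogopolski proved that every solvable exponential equation over an acylindrically hyperbolic group has a solution whose loxodromic exponents are linearly bounded by the lengths of the coefficients. We derive the precise form of their theorem directly from the definitions of hyperbolicity and acylindricity. The proof is short, and it lowers the term $n^2$ in their bound, where $n$ is the number of variables, to the optimal term $n$.
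\end{abstract}

\maketitle

\section{Introduction}

Myasnikov, Nikolaev and Ushakov~\cite{MNU} carried the knapsack problem over to groups. For hyperbolic groups they solved it by bounding the size of a smallest solution. Bier and Bogopolski~\cite{BB} then found a linear bound which holds in all acylindrically hyperbolic groups. The purpose of this paper is to give a simpler proof of that bound.

\begin{definition}
Given elements $a_1,g_1,\dots,a_n,g_n$ of a group $G$, we call
\begin{equation}\label{eq}
a_1g_1^{x_1}a_2g_2^{x_2}\dots a_ng_n^{x_n}=1
\end{equation}
an {\it exponential equation} over $G$. Its {\it solutions} are the tuples $(k_1,\dots,k_n)\in\mathbb Z^n$ for which the substitution $x_i=k_i$ gives a true equality.
\end{definition}

Theorem~A in Section~5 is the main theorem of~\cite{BB}, which bears the same name there, with the summand $n^2$ replaced by $n$. The following consequence is easier to state.

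\begin{thmAp}[see Theorem A]
For a group $G$ which is acylindrically hyperbolic with respect to a generating set $X$, there is a constant $M>1$ with the following property. Every solvable equation \eqref{eq} over $G$ has a solution $(k_1,\dots,k_n)$ such that
$$
|k_j|\le M\Bigl(\sum_{i=1}^n|a_i|_X+\sum_{i=1}^n|g_i|_X\Bigr)
$$
whenever $g_j$ is loxodromic. The lengths may also be measured in a finite generating set $Y$, if $G$ has one, at the cost of multiplying $M$ by $\max_{y\in Y}|y|_X$.
\end{thmAp}

\begin{remark}
For hyperbolic groups, the bound in~\cite{MNU} is polynomial. Lohrey~\cite{Lohrey} showed that the solution sets over these groups are semilinear, and~\cite{BB2} also credits his paper with a linear bound for them. The paper~\cite{BB2} describes solution sets for acylindrical actions and refers to~\cite{BB} for estimates.

The proof in~\cite{BB} is spread over Sections~3--7 of that paper. It develops conjugator bounds for elliptic and loxodromic elements, a signed version of Bogopolski's periodicity theorem~\cite{Bog0}, and estimates for indices of commensurable elements. It also relies on the Morse lemma, on quasi-geodesic estimates from~\cite{Bog0,Bog1}, on Bowditch's lemma~\cite[Lemma~2.2]{Bowditch}, and on the structure of elementary subgroups~\cite{DGO,Osin}. None of these results is assumed here. The only facts we quote are the standard forms (H1) and (H2) of hyperbolicity, see Section~2. Theorems~B and~C of~\cite{BB}, on reduction to peripheral subgroups, are not considered.
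\end{remark}

\begin{remark}
From~\cite{MNU,BB} we take the idea of drawing a minimal solution as a polygon and cutting out a piece if two sides stay close for too long. The simplification comes from three changes.
\begin{enumerate}
\item The length of a side is written as a telescoping sum of increments of one Gromov product along the other sides. Thus we compare two geodesics at a time, with an error independent of $n$.
\item We minimize $\sum|g_i^{k_i}|_X$ rather than $\sum|k_i|$. A cut decreases this sum by the triangle inequality, so the signs of the exponents do not matter.
\item One counting statement, Lemma~\ref{period}, treats all $g_i$ alike. Elliptic elements need no theory of their own.
\end{enumerate}
The tools in Sections~2 and~3 are variants of known arguments. We prove them in full and name their sources where they appear.
\end{remark}

\section{Definitions and preliminary statements}

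\subsection{Notation}
Let $G$ be a group with a symmetric, possibly infinite, generating set $X$. We write $|g|$ or $|g|_X$ for the word length. The Cayley graph $\Gamma=\Gamma(G,X)$ is regarded as a geodesic space with metric $d$, on which $G$ acts from the left. A geodesic $p$ of length $\ell$ is parametrized by arc length, $p\colon[0,\ell]\to\Gamma$. We say that $u\in G$ {\it moves} a point $z$ by $d(z,uz)$. If $u$ commutes with $b\in G$, then $u$ moves $z$ and $bz$ by the same amount.

The {\it stable norm} $\|g\|=\lim_{m\to\infty}|g^m|/m$ is invariant under conjugation and satisfies
$$
\|g^k\|=|k|\cdot\|g\|,\qquad \|g\|\le d(z,gz)\qquad (k\in\mathbb Z,\ z\in\Gamma).
$$
An element $g$ is {\it loxodromic} if $\|g\|>0$ or, equivalently, if $k\mapsto g^k$ is a quasi-isometric embedding of $\mathbb Z$ in $\Gamma$. For such $g$, let $\Com(g)$ be the set of all $h\in G$ such that $h^t$ is conjugate to $g^s$ for some nonzero integers $s,t$.

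The {\it Gromov product} is $(v|y)_x=\frac12\bigl(d(x,v)+d(x,y)-d(v,y)\bigr)$. As a function of $v$ it is $1$-Lipschitz. It takes its least value $0$ at $x$ and its greatest value $d(x,y)$ at $y$.

\subsection{Standing assumptions}
From now on $G$ is {\it acylindrically hyperbolic with respect to $X$}. This means that $\Gamma$ is hyperbolic, the action of $G$ on $\Gamma$ is acylindrical, and $|\partial\Gamma|>2$. The last condition will not be used.

By hyperbolicity (see~\cite[Chapter III.H, Propositions 1.17 and 1.22]{BH}), we can fix an integer $\delta\ge1$ such that the following hold for all $x,y,v,w\in\Gamma$.
\begin{enumerate}
\item[(H1)] If $p$ and $q$ are geodesics from $x$ to $y$ and from $x$ to $w$, then $d(p(r),q(r))\le\delta$ for $0\le r\le(w|y)_x$.
\item[(H2)] $(v|y)_x\ge\min\{(v|w)_x,(w|y)_x\}-\delta$. Equivalently,
$$
d(x,w)+d(v,y)\le\max\{d(x,v)+d(w,y),\ d(x,y)+d(v,w)\}+2\delta.
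$$
\end{enumerate}
By the definition of acylindricity, we can fix integers $R,N\ge1$ with the following property.
\begin{enumerate}
\item[(A)] If $d(x,y)\ge R$, then at most $N$ elements of $G$ move both $x$ and $y$ by at most $8\delta$.
\end{enumerate}

\subsection{Geodesics and shifts}
The next lemma is a form of the thinness of quadrangles.

\begin{lemma}\label{overlap}
Let $p$ be a geodesic from $x$ to $y$, let $q$ be a geodesic from $v$ to $w$, and put $\sigma=d(v,w)-d(x,w)$. If
$$
(v|y)_x+2\delta\le r\le(w|y)_x,
$$
then the points $p(r)$ and $q(r+\sigma)$ are defined, and $d(p(r),q(r+\sigma))\le2\delta$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a geodesic from $x$ to $w$. By (H1), $d(p(r),\gamma(r))\le\delta$. By (H2), we have $\min\{(v|w)_x,(w|y)_x\}<r$, and therefore $(v|w)_x<r$. Hence
$$
d(\gamma(r),w)=d(x,w)-r<d(x,w)-(v|w)_x=(x|v)_w .
$$
By (H1) at $w$, the point $\gamma(r)$ is within $\delta$ of the point of $q$ at distance $d(x,w)-r$ from $w$. This point is $q(r+\sigma)$.
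\end{proof}

\begin{corollary}\label{shift}
Let $p$ be a geodesic of length $\ell$ joining two vertices, and suppose that $u\in G$ moves both of them by at most $\rho$. Then there is an integer $\tau$ with $|\tau|\le\rho$, called the {\rm shift} of $u$ along $p$, such that
$$
d(up(r),p(r+\tau))\le2\delta\qquad\text{for}\quad \rho+2\delta\le r\le\ell-\rho .
$$
In particular, $u$ moves these points $p(r)$ by at most $|\tau|+2\delta$.
\end{corollary}

\begin{proof}
Let $x=p(0)$ and $y=p(\ell)$. Then $(u^{-1}x|y)_x\le\rho$ and $(u^{-1}y|y)_x\ge\ell-\rho$. Apply Lemma~\ref{overlap} to $p$ and $q=u^{-1}p$, and take $\tau=\sigma=\ell-d(x,u^{-1}y)$.
\end{proof}

\subsection{Reduced elements}
We call $g\in G$ {\it reduced} if $|g|\le\|g\|+4\delta$. Exchanging the two halves of a geodesic word produces a reduced element. The argument is classical, compare~\cite[Chapitres 9 and 10]{CDP}.

\begin{lemma}\label{reduce}
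For every $g\in G$ there is $c\in G$ such that $c^{-1}gc$ is reduced, $|c^{-1}gc|\le|g|$ and $|c|\le|g|/2$.
\end{lemma}

\begin{proof}
Put $\ell_m=|g^m|$ and $\theta=\ell_2-\ell_1-2\delta$. For $m\ge1$, condition (H2) with $(x,v,w,y)=(1,g,g^2,g^{m+1})$ reads
$$
\ell_m+\theta\le\max\{\ell_{m-1},\ell_{m+1}\}.
$$
If $\theta>0$, then induction starting from $\ell_0\le\ell_1$ gives $\ell_{m+1}\ge\ell_m+\theta$ for all $m\ge1$. Hence $\theta\le\|g\|$, which is also true if $\theta\le0$.

Let $z$ be the midpoint of a geodesic $p$ from $1$ to $g$. The reverse of $p$ and the geodesic $gp$ both start at $g$, and at time $\ell_1/2$ they reach $z$ and $gz$. Since $(1|g^2)_g=\ell_1-\ell_2/2$, we can apply (H1) to them with $r=\min\{\ell_1/2,\ \ell_1-\ell_2/2\}$. This gives
$$
d(z,gz)\le \ell_1-2r+\delta=\max\{0,\ell_2-\ell_1\}+\delta\le\|g\|+3\delta .
$$
The vertex $c=p(\lfloor\ell_1/2\rfloor)$ is within $1/2$ of $z$, so $|c^{-1}gc|=d(c,gc)\le\|g\|+4\delta$. Finally, $d(c,gc)\le d(c,g)+d(g,gc)=|g|$.
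\end{proof}

\section{A periodicity lemma}

Condition (A) is applied exactly twice, once in each lemma of this section. In the first lemma we sort elements by their shifts; compare~\cite[Proposition~5.31]{DGO} and~\cite[Lemma~6.8]{Osin}. Part (b) is an explicit form of a result of Bowditch~\cite[Lemma~2.2]{Bowditch}.

\begin{lemma}\label{count}
Let $b\in G$ be loxodromic.
\begin{enumerate}
\item[\rm(a)] For every vertex $x$ and every $\rho\ge1$, at most $3N\rho$ elements of $G$ commute with $b$ and move $x$ by at most $\rho$.
\item[\rm(b)] $\|b\|\ge 1/(3N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $m$ so that a geodesic $p$ from $x$ to $b^mx$ has length at least $2\rho+2\delta+R$. The elements in question move both ends of $p$ by at most $\rho$, so their shifts along $p$ take at most $2\rho+1\le3\rho$ values. If two of them, $u$ and $u'$, have equal shifts, then $u^{-1}u'$ moves $p(\rho+2\delta)$ and $p(\rho+2\delta+R)$ by at most $4\delta$. By (A), each value is taken at most $N$ times.

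(b) Let $\rho_m=\max\{|b|,\dots,|b^m|\}$. The elements $b,\dots,b^m$ are distinct, so (a) gives $m\le3N\rho_m$. It remains to note that $\rho_m/m\to\|b\|$.
\end{proof}

The second lemma takes the place of the periodicity theorem of~\cite{Bog0}; see also~\cite[Proposition~3.44]{Coulon}. The first half of its proof is a well-known commutator argument, see~\cite[Lemma~5]{Fujiwara}. Note that $h$ need not be loxodromic.

\begin{lemma}\label{period}
Let $g,h\in G$ with $g$ loxodromic, let $\alpha,\beta\ge1$, and let $x,y$ be vertices with
$$
d(x,y)\ge2(N\alpha+\beta)+2\delta+R .
$$
Suppose that $g$ moves $x$ and $y$ by at most $\alpha$, and $h$ moves them by at most $\beta$. Then $g^s=h^t$ for some integers $s,t$, not both zero, with $|s|\le6N\beta$ and $|t|\le6N\alpha$.
\end{lemma}

\begin{proof}
Let $p$ be a geodesic from $x$ to $y$. Denote by $\tau$ and $\tau_i$ the shifts of $h$ and $g^i$ along $p$, where $0\le i\le N$. Then $|\tau|\le\beta$ and $|\tau_i|\le N\alpha$. Put $r_0=N\alpha+\beta+2\delta$ and let $r\in\{r_0,r_0+R\}$. Two applications of Corollary~\ref{shift} show that $g^ihp(r)$ is within $4\delta$ of $p(r+\tau+\tau_i)$, and the same holds for $hg^ip(r)$. Thus the $N+1$ commutators $g^{-i}h^{-1}g^ih$ move $p(r_0)$ and $p(r_0+R)$ by at most $8\delta$. By (A), two of them coincide, say those with indices $i<j$. Then $h$ commutes with the loxodromic element $b=g^{j-i}$.

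Now consider the products $g^sh^t$ with $0\le s\le6N\beta$ and $0\le t\le6N\alpha$. They commute with $b$ and move $x$ by at most $12N\alpha\beta$. By Lemma~\ref{count}(a), they take at most $36N^2\alpha\beta$ values, while the number of pairs $(s,t)$ is larger. Hence $g^{s}h^{t}=g^{s'}h^{t'}$ for two different pairs, and $g^{s-s'}=h^{t'-t}$.
\end{proof}

\section{A lemma on minimal solutions}

We call a solution $(k_1,\dots,k_n)$ of \eqref{eq} {\it minimal} if it minimizes the nonnegative integer $\sum_{i=1}^n|g_i^{k_i}|$ among all solutions. Put $C=254N^2\delta+R$.

\begin{lemma}\label{main}
Suppose that $g_1,\dots,g_n$ are reduced, and let $\lambda_i=|g_i|+6\delta$. If $(k_1,\dots,k_n)$ is a minimal solution of \eqref{eq} and $g_j$ is loxodromic, then
$$
|g_j^{k_j}|\le\sum_{i=1}^n|a_i|
+C\sum_{g_i\notin\Com(g_j)}(\lambda_i+\lambda_j)
+C\sum_{g_i\in\Com(g_j)}\lambda_i\lambda_j .
$$
\end{lemma}

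\begin{proof}
A cyclic permutation of the equation preserves minimal solutions, so we may assume that $j=n$. Put $g=g_n$, $y=g^{-k_n}$ and $f(z)=(z|y)_1$. Consider the vertices
$$
w_0=1,\qquad v_i=w_{i-1}a_i,\qquad w_i=v_ig_i^{k_i}\qquad(1\le i\le n).
$$
Then $v_n=y$. Since $f$ is $1$-Lipschitz, we have $f(v_i)-f(w_{i-1})\le|a_i|$, and so
\begin{equation}\label{telescope}
|g^{k_n}|=f(v_n)-f(w_0)\le\sum_{i=1}^n|a_i|+\sum_{i=1}^{n-1}\bigl(f(w_i)-f(v_i)\bigr).
\end{equation}
Fix $i<n$ and write
$$
v=v_i,\quad w=w_i,\quad h=vg_iv^{-1},\quad\alpha=\lambda_n,\quad\beta=\lambda_i,\quad D=f(w)-f(v).
$$
Note that $\alpha+\beta\le\alpha\beta$. In view of \eqref{telescope}, it suffices to assume that
\begin{equation}\label{long}
D>C(\alpha+\beta)
\end{equation}
and to deduce that $g_i\in\Com(g)$ and $D\le C\alpha\beta$.

Let $p$ be a geodesic from $1$ to $y$ and let $q$ be a geodesic from $v$ to $w=h^{k_i}v$. Then $g$ moves the ends of $p$ by $|g|$, and $h$ moves the ends of $q$ by $|g_i|$. Lemma~\ref{overlap} gives a number $\sigma$ such that
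\begin{equation}\label{close}
d(p(r),q(r+\sigma))\le2\delta\qquad\text{for all}\quad r\in I=[f(v)+2\delta,\,f(w)].
\end{equation}

\medskip
{\bf Claim 1.} We have $g^s=h^t$ for some $(s,t)\ne(0,0)$ with $|s|\le6N\beta$ and $|t|\le6N\alpha$.

\medskip
{\it Proof.} Let $J$ be obtained from $I$ by removing a piece of length $\alpha+\beta$ at each end. For $r\in J$, the points $p(r)$ and $q(r+\sigma)$ are at distance at least $\alpha+\beta$ from the ends of $p$ and $q$, respectively. By Corollary~\ref{shift}, $g$ moves $p(r)$ by at most $|g|+2\delta\le\alpha$, and $h$ moves $q(r+\sigma)$ by at most $|g_i|+2\delta$. By \eqref{close}, $h$ then moves $p(r)$ by at most $\beta$.

Since $C\ge2N+3+R$ and $\alpha+\beta\ge4\delta+2$, it follows from \eqref{long} that $J$ contains two integers whose difference is at least
$$
D-2\delta-2(\alpha+\beta)-2\ \ge\ 2N(\alpha+\beta)+2\delta+R .
$$
Apply Lemma~\ref{period} to the corresponding two vertices of $p$.\hfill$\Box$

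\medskip
{\bf Claim 2.} If $u\in\langle g\rangle\cap\langle h\rangle$ and $\|u\|>6\delta$, then $D<2|u|+2\delta$.

\medskip
{\it Proof.} Suppose that $D\ge2|u|+2\delta$. The element $u$ moves the ends of $p$ by $|u|$; let $\tau$ be its shift. For $r=f(w)-|u|$, both $r$ and $r+\tau$ lie in $I$, and Corollary~\ref{shift} gives $d(up(r),p(r+\tau))\le2\delta$. In particular, $|\tau|\ge\|u\|-2\delta>4\delta$.

Denote the numbers $r$ and $r+\tau$, in increasing order, by $r_1$ and $r_2$. Replacing $u$ by $u^{-1}$ if $\tau>0$, and using \eqref{close}, we get
$$
d(p(r_1),up(r_2))\le2\delta,\qquad d(q(r_1+\sigma),uq(r_2+\sigma))\le6\delta .
$$
Follow $p$ from $1$ to $p(r_1)$, cross to $up(r_2)$, and follow $up$ to its end. Do the same with $q$. These paths show that
\begin{equation}\label{cut}
d(1,uy)\le|g^{k_n}|-|\tau|+2\delta,\qquad d(v,uw)\le|g_i^{k_i}|-|\tau|+6\delta .
\end{equation}
Write $u=g^l=h^m$. Replacing $k_i$ by $k_i+m$ changes $w$ to $uw$, and hence changes $v_n$ to $uy=g^{l-k_n}$. If we also replace $k_n$ by $k_n-l$, we therefore obtain another solution. The left sides of \eqref{cut} are $|g^{k_n-l}|$ and $|g_i^{k_i+m}|$. Since $2|\tau|>8\delta$, this contradicts minimality.\hfill$\Box$

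\medskip
Let $s,t$ be as in Claim~1. If $s=0$, then $g_i$ has order at most $6N\alpha$. Since $g_i$ is reduced and $\|g_i\|=0$, we have $|g_i|\le4\delta$. Then $D\le|g_i^{k_i}|\le24N\delta\alpha$, contrary to \eqref{long}.

Thus $s\ne0$. As $g$ has infinite order, also $t\ne0$, and so $g_i\in\Com(g)$. The element $u=(g^s)^{21N\delta}$ lies in $\langle g\rangle\cap\langle h\rangle$ and has length at most $126N^2\delta\alpha\beta$. By Lemma~\ref{count}(b), $\|u\|\ge7\delta$. Claim~2 now gives $D<252N^2\delta\alpha\beta+2\delta\le C\alpha\beta$.
\end{proof}

\section{Theorem A and its proof}

\begin{thmA}
For a group $G$ which is acylindrically hyperbolic with respect to a generating set $X$, there is a constant $M>1$ with the following property. Every solvable equation \eqref{eq} over $G$ has a solution $(k_1,\dots,k_n)$ such that, for every $j$ with $g_j$ loxodromic,
\begin{equation}\label{precise}
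|k_j|\le M\Bigl(n+\sum_{i=1}^n\frac{|a_i|_X}{|g_j'|_X}
+\sum_{g_i\notin\Com(g_j)}\frac{|g_i|_X}{|g_j'|_X}
+\sum_{g_i\in\Com(g_j)}|g_i|_X\Bigr),
\end{equation}
where $g_j'$ is a shortest conjugate of $g_j$, and
\begin{equation}\label{universal}
|k_j|\le M\Bigl(\sum_{i=1}^n|a_i|_X+\sum_{i=1}^n|g_i|_X\Bigr).
\end{equation}
\end{thmA}

\begin{proof}
We may assume that some $g_j$ is loxodromic. A factor $g_i^{x_i}$ with $g_i=1$ can be deleted, and its two cyclic neighbours multiplied together, without increasing the right sides of \eqref{precise} and \eqref{universal}. So we may also assume that all $g_i$ are nontrivial.

For each $g_i$ choose $c_i$ by Lemma~\ref{reduce}, and put
$$
c_0=c_n,\qquad \tilde g_i=c_i^{-1}g_ic_i,\qquad \tilde a_i=c_{i-1}^{-1}a_ic_i,\qquad\lambda_i=|\tilde g_i|+6\delta .
$$
The equation $\tilde a_1\tilde g_1^{x_1}\dots\tilde a_n\tilde g_n^{x_n}=1$ is the conjugate of \eqref{eq} by $c_n$, so it has the same solutions. Moreover, $\tilde g_i\in\Com(\tilde g_j)$ if and only if $g_i\in\Com(g_j)$.

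Fix a minimal solution $(k_1,\dots,k_n)$ of the new equation, and let $g_j$ be loxodromic. By Lemma~\ref{count}(b), we have $\lambda_j\le\|\tilde g_j\|+10\delta\le31N\delta\|\tilde g_j\|$. Hence $|k_j|\lambda_j\le31N\delta\,|\tilde g_j^{k_j}|$, and Lemma~\ref{main} gives
\begin{equation}\label{almost}
|k_j|\le31N\delta C\Bigl(\sum_{i=1}^n\frac{|\tilde a_i|}{\lambda_j}
+\sum_{g_i\notin\Com(g_j)}\Bigl(1+\frac{\lambda_i}{\lambda_j}\Bigr)
+\sum_{g_i\in\Com(g_j)}\lambda_i\Bigr).
\end{equation}
By the choice of $c_i$ and $g_j'$,
$$
\sum_{i=1}^n|\tilde a_i|\le\sum_{i=1}^n|a_i|+\sum_{i=1}^n|g_i|,\qquad
\lambda_i\le|g_i|+6\delta,\qquad\lambda_j\ge|g_j'|\ge1 .
$$
Therefore the expression in the large brackets in \eqref{almost} is at most
$$
7\delta n+\sum_{i=1}^n\frac{|a_i|}{|g_j'|}
+2\sum_{g_i\notin\Com(g_j)}\frac{|g_i|}{|g_j'|}
+2\sum_{g_i\in\Com(g_j)}|g_i| .
$$
This proves \eqref{precise} with the constant $217N\delta^2C$. Since $n\le\sum_i|g_i|$, both \eqref{precise} and \eqref{universal} hold with $M=434N\delta^2C$.
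\end{proof}

Theorem~A$'$ follows from \eqref{universal} and the inequality $|g|_X\le|g|_Y\cdot\max_{y\in Y}|y|_X$.

\begin{remark}
The summand $n$ in \eqref{precise} cannot be replaced by a function which is $o(n)$.

\medskip
{\it Example.} In the free group with basis $\{a,b\}$, let $m\ge1$ and $n=m^2+1$, and consider the equation
$$
(a^{m-1}b)^{x_1}\,b^{-1}a^{x_2}\,b^{-1}a^{x_3}\dots b^{-1}a^{x_n}=1 .
$$
It has the solution $(m^2,1-m,\dots,1-m)$. The exponent sum of $b$ shows that $k_1=m^2=n-1$ in every solution. On the other hand, for $j=1$ each of the three sums in \eqref{precise} equals $m$.
\end{remark}

\end{document}
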